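\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathscr F}
\newcommand{\fc}[1]{\mathbb{#1}}
\newcommand{\sk}[1]{\mathcal{#1}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Fun}{\mathbb F\mathbf{un}}
\newcommand{\Mod}{\mathbb M\mathbf{od}}
\newcommand{\Str}{\mathrm{Str}}
\newcommand{\Wk}{\mathrm{Wk}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\lto}{\rightsquigarrow}
\newcommand{\om}{\omega}
\newcommand{\omb}{{\overline\omega}}
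\newcommand{\wb}{{\overline w}}
\newcommand{\wS}{\mathsf s}
\newcommand{\wP}{\mathsf p}
\newcommand{\wL}{\mathsf l}
\newcommand{\wC}{\mathsf c}

\title[Semirigged weights]{Semirigged weights and the exact range\\ of the symmetry of internalisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{18C30, 18D20, 18N10}

\begin{document}

\begin{abstract}
The symmetry of internalisation of Arkor, Bourke and Ko exchanges the order in which the models of two enhanced limit 2-sketches are formed, provided that the limits involved are created for weak morphisms of both variances. We replace this hypothesis by a necessary and sufficient one. For each of the nine types of weak morphism, the symmetry holds in $\Cat$ for all sketches with given weights if and only if those weights are \emph{semirigged}, each for a single variance. For the usual pseudo, lax and colax morphisms, it then holds in every complete enhanced 2-category. The rigged weights of Lack and Shulman are exactly those for which the limits also always exist. In particular, the symmetry holds for any two cloven flexible-limit 2-sketches and their pseudo morphisms, whilst for ordinary limit 2-sketches and pseudonatural transformations it characterises the semiflexible weights.
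\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A structure obtained by interpreting one theory among the models of another can often be read in two ways. A monoidal double category, say, is a pseudomonoid among double categories, and also a pseudocategory among monoidal categories. Arkor, Bourke and Ko~\cite{ABK} accounted for this using enhanced 2-categories, or $\F$-categories, in which certain 1-cells are singled out as \emph{tight}. Their \emph{symmetry of internalisation} is an isomorphism
\begin{equation}\label{eq:sym}
\Mod_\omb(\sk S,\Mod_\om(\sk T,\fc C))\cong\Mod_\om(\sk T,\Mod_\omb(\sk S,\fc C))
\end{equation}
for limit $\F$-sketches $\sk S$ and $\sk T$. Here $\om=(w',w)$ records how weak a morphism of models may be at tight and at arbitrary 1-cells, and $\omb$ is obtained by exchanging lax and colax. They prove \eqref{eq:sym} when the weights of both sketches lie in a class $\Psi$ that is both $\om$-created and $\omb$-created, and $\fc C$ has $\Psi$-limits~\cite[Theorem~7.4]{ABK}. They verify the hypothesis for tight limits when $w'$ is strict, and ask which other classes are created.

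Our aim is to find exactly the weights for which \eqref{eq:sym} holds. Two small examples indicate what the answer must look like.

The first shows that some hypothesis is needed. Let $\mathbf I=\{0\cong1\}$. Among arrows of $\Cat$ and pseudonatural transformations, there are two morphisms from the identity $\mathbf 1\to\mathbf 1$ to the arrow $0\colon\mathbf 1\to\mathbf I$, one for each object of $\mathbf I$. Their equaliser exists, and is $\varnothing\to\varnothing$. However, the equaliser of their domain components is $\mathbf 1$. An equaliser diagram of arrows is therefore not the same as an arrow of equaliser diagrams, and \eqref{eq:sym} fails.

The second shows that creation asks for too much. An idempotent pseudo morphism of models need not split, but a splitting that does exist is a splitting at every object of the sketch. A model of $\sk S$ comes with its limits already given. What matters for \eqref{eq:sym} is thus whether the limits that happen to exist are the pointwise ones.

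We isolate two conditions on a weight, both stated in terms of replacing weak cones of categories by strict ones. \emph{Firmness} governs whether pointwise limits are limits, and \emph{pliancy} whether limits are pointwise. A weight with both properties is \emph{$\om$-semirigged}. Our main result, Theorem~\ref{thm:main}, states that, for classes of weights $\Psi$ and $\Phi$,
\begin{quote}\itshape
the symmetry \eqref{eq:sym} holds in $\Cat$ for every $\Psi$-sketch $\sk S$ and every $\Phi$-sketch $\sk T$ if and only if the weights in $\Psi$ are $\om$-semirigged and the weights in $\Phi$ are $\omb$-semirigged.
\end{quote}
This covers all nine values of $\om$. Unless $w'$ is pseudo, the symmetry then holds in every complete $\F$-category.

For the usual weak morphisms, where $w'$ is strict and $w$ is pseudo, lax or colax, there are proper inclusions
\[
\text{tight}\subsetneq\text{rigged}\subsetneq\text{tightly generated and flexible}\subsetneq\text{semirigged}\subsetneq\text{all weights}.
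\]
The rigged weights are exactly those for which the symmetry holds and the limits of models always exist (Theorem~\ref{thm:rigged}). It follows that, for these types, the hypothesis of \cite[Theorem~7.4]{ABK} says that each weight is rigged for both variances at once.

\subsection{Outline of the paper}

Sections~\ref{sec:not} and~\ref{sec:back} fix conventions and recall the background. Section~\ref{sec:semi} introduces semirigged weights and computes them in several cases. The main work is in Section~\ref{sec:lim}, which compares limits of models with pointwise limits. The difficulty there is that the pointwise limits need not assemble into a 2-functor, so a different model must be built against which to test a limit. Section~\ref{sec:sym} contains the symmetry theorems and their applications, and Section~\ref{sec:fut} lists what remains open. An existence result for rigged limits is proved in Appendix~\ref{app}.

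\subsection{Related work}

\subsubsection{Limits for weak morphisms}
Following work of Blackwell, Kelly and Power~\cite{BKP} and of Lack~\cite{Lack}, Lack and Shulman~\cite{LS} showed that the limits which lift to algebras and $w$-morphisms for every $\F$-monad are the $w$-rigged ones. Ko~\cite{Ko} proved that the models of a sketch with tight cones in a locally presentable $\F$-category are the algebras for an $\F$-monad, and deduced that they inherit $w$-rigged limits. This is the closest result to ours, and it bears on \eqref{eq:sym} when one of the two sketches has tight cones. Proposition~\ref{prop:exist} allows $\wb$-rigged cones and needs no presentability. These results concern limits that always exist, whereas Theorem~\ref{thm:main} must also handle those that exist only occasionally.

\subsubsection{Flexible and semiflexible weights}
These notions come from \cite{BKP,BKPS}. Bourke and Garner~\cite{BG} characterised them, and the PIE weights, by how well pseudo cones can be replaced by strict cones. Our rectifications are in the spirit of their work and of \cite{LS}. The pointwise formation of weak limits, which we use in Lemma~\ref{lem:weak}, is studied for functor 2-categories in \cite[\S2.6]{DDS}.

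\section{Notational conventions}\label{sec:not}

\subsection{Notation}

The \emph{weaknesses} $\wS,\wP,\wL,\wC$ (strict, pseudo, lax, colax) are ordered by $\wS\le\wP\le\wL$ and $\wP\le\wC$. The involution $w\mapsto\wb$ exchanges $\wL$ with $\wC$. A \emph{type} is a pair $\om=(w',w)$ with $w'\le w$, and $\omb=(\overline{w'},\wb)$. A morphism of a category, such as a 2-cell or a modification, is an \emph{$\wS$-cell} if it is an identity and a \emph{$\wP$-cell} if it is invertible. Every morphism counts as an $\wL$-cell and as a $\wC$-cell.

Reversing all 2-cells, and replacing the values of each weight by their opposites, exchanges $\om$ with $\omb$. We therefore orient the cells in definitions and proofs for $w\ne\wC$, the case $w=\wC$ being dual. For $w\le\wP$, the two orientations are identified by taking inverses.

\subsection{Size conventions}

Sketches and weights are small, and $\F$-categories are locally small. \emph{Complete} means having all small $\F$-weighted limits. Reading ``small'' relative to a universe gives the setting of \cite{ABK}.

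\section{Background on enhanced 2-sketches}\label{sec:back}

An \emph{$\F$-category} $\fc C$ is a 2-category $\fc C_\lambda$, whose 1-cells are called \emph{loose} and written $\lto$, with a class of \emph{tight} 1-cells containing the identities and closed under composition. An \emph{$\F$-functor} is a 2-functor preserving tightness. We write $\fc C(X,Y)$ for the category of loose morphisms. We regard $\Cat$ as an $\F$-category in which every functor is tight; it is complete.

A \emph{weight} $W$ on a small $\F$-category $\fc J$ is a 2-functor $W\colon\fc J_\lambda\to\Cat$ with a set of \emph{tight elements}, closed under the action of tight morphisms. Here an \emph{element} is an object $x$ of some $W(j)$, and we abbreviate $W(f)(x)$ to $fx$. The weights for \emph{tight limits} are those in which all elements, and all morphisms of $\fc J$, are tight. For 2-functors $A,B\colon\fc J_\lambda\to\Cat$, let $\Str(A,B)$ be the category of 2-natural, or \emph{strict}, transformations and modifications.

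Let $D\colon\fc J\to\fc C$ be an $\F$-functor. A \emph{loose cone} over $D$ with vertex $X$ is an object $\theta$ of $\Str(W,\fc C(X,D-))$. It is a \emph{cone} if $\theta(y)$ is tight for each tight element $y$. We write $\theta\cdot k$ for its whiskering with $k\colon Z\lto X$. By \cite[Proposition~3.6]{LS}, a cone $\pi$ with vertex $L$ is a \emph{limit cone} if and only if, for every object $Z$,
\begin{enumerate}
\item[(L1)] the functor $\pi\cdot(-)\colon\fc C(Z,L)\to\Str(W,\fc C(Z,D-))$ is invertible;
\item[(L2)] a morphism $k\colon Z\lto L$ is tight whenever $\pi\cdot k$ is a cone.
\end{enumerate}

The $\F$-category $\Fun_\om(\fc T,\fc C)$ of \cite[\S5.2]{ABK} has $\F$-functors as objects and modifications as 2-cells. A loose morphism $k\colon X\lto Y$ is a lax natural transformation whose cells $k_u\colon Y_uk_t\Rightarrow k_{t'}X_u$, for $u\colon t\lto t'$, are $w$-cells, and are $w'$-cells for tight $u$. It is tight if every $k_t$ is tight and every $k_u$ is a $w'$-cell. Exchange of variables is an isomorphism
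\begin{equation}\label{eq:swap}
\Fun_\omb(\fc S,\Fun_\om(\fc T,\fc C))\cong\Fun_\om(\fc T,\Fun_\omb(\fc S,\fc C)).
\end{equation}
This is \cite[Proposition~7.1]{ABK} for sketches without cones.

A \emph{sketch} $\sk T$ is a small $\F$-category $\fc T$ with a collection of cones. It is a \emph{$\Phi$-sketch} if their weights lie in $\Phi$. Its \emph{models} in $\fc C$ are the $\F$-functors taking these cones to limit cones, and they span a full sub-$\F$-category $\Mod_\om(\sk T,\fc C)$ of $\Fun_\om(\fc T,\fc C)$. A cone in either $\F$-category is a \emph{pointwise limit cone} if its evaluation at each $t\in\fc T$ is a limit cone.

\begin{definition}
A pair of sketches $(\sk S,\sk T)$ is \emph{$\om$-symmetric in $\fc C$} if \eqref{eq:swap} restricts to an isomorphism \eqref{eq:sym}.
\end{definition}

\begin{example}[The generic cone]\label{ex:collage}
Let $\fc J^W$ be obtained from $\fc J$ by adjoining an object $*$ with $\fc J^W(*,*)=\mathbf 1$, $\fc J^W(j,*)=\varnothing$ and $\fc J^W(*,j)=W(j)$. The tight morphisms $*\to j$ are the tight elements. An $\F$-functor out of $\fc J^W$ is a diagram of shape $\fc J$ with a $W$-weighted cone over it. The tautological cone makes $\fc J^W$ into a sketch $\sk J^W$, whose models are the limit cones.
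\end{example}

\section{Semirigged weights}\label{sec:semi}

Throughout this section and the next, we fix a type $\om=(w',w)$ and a weight $W$ on $\fc J$.

\subsection{Rectifications}

For $A,B\colon\fc J_\lambda\to\Cat$, let $\Wk(A,B)=\Fun_\omb(\fc J,\Cat)(A,B)$. Its objects are the \emph{weak transformations} $\phi\colon A\lto B$. These have $w$-cells $\phi_{f,x}\colon\phi(fx)\to f\phi(x)$, which are $w'$-cells for tight $f$, and satisfy $\phi_{gf,x}=g\phi_{f,x}\circ\phi_{g,fx}$. A modification $\gamma\colon\phi\to c$ with $c$ strict is a natural family satisfying
\begin{equation}\label{eq:mod}
\gamma_{fx}=f\gamma_x\circ\phi_{f,x}.
\end{equation}
It is a \emph{reflection} if every modification from $\phi$ to a strict transformation factors uniquely through it. We put $E=\Str(W,W)$ and call its objects \emph{endomorphisms} of $W$. They need not preserve tight elements.

\begin{definition}
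A \emph{rectification} of $\phi\colon W\lto A$ is a $w$-cell $\beta\colon\phi\to b$ of $\Wk(W,A)$, with $b$ strict, such that $\beta_y$ is a $w'$-cell for each tight element $y$.

A \emph{uniform rectification} of $\psi\colon B\lto A$ is a functor $r\colon\Str(W,B)\to\Str(W,A)$ with rectifications $\beta_b\colon\psi b\to r(b)$, natural in $b$.

A \emph{cover} of $W$ is a strict $q\colon P\to W$ together with a weak $p\colon W\lto P$ such that $qp=1$.
\end{definition}

\begin{definition}[Semirigged weights]
The weight $W$ is \emph{$\om$-firm} if
\begin{enumerate}
\item[(F1)] each member $\beta_b$ of each uniform rectification is a reflection;
\item[(F2)] each rectification of a strict transformation is a $w'$-cell.
\end{enumerate}
It is \emph{$\om$-pliant} if, for each cover $(q,p)$ such that $pq$ has a uniform rectification, there are a strict $b\colon W\to P$ and a $w'$-cell $qb\to1_W$. It is \emph{$\om$-semirigged} if it is $\om$-firm and $\om$-pliant.
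\end{definition}

When $w\le\wP$, rectifications are invertible and (F1) is automatic. We shall compare semirigged weights with the following more familiar classes.

\begin{definition}
The weight $W$ is \emph{tightly generated} if each element has the form $fy$ with $y$ tight. It is \emph{$\om$-flexible} if every cover has a strict section. For $w\ne\wS$, it is \emph{$w$-rigged} if it is tightly generated and, for the type $(\wS,w)$, every $\phi\colon W\lto A$ has a rectification.
\end{definition}

\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}
\item If $w'=\wS\ne w$, then \textup{(F2)} holds if and only if $W$ is tightly generated.
\item If $w'\le\wP$ and $W$ is tightly generated and $\om$-flexible, then every rectification is a reflection, and $W$ is $\om$-semirigged.
\item A $w$-rigged weight is $(\wS,w)$-flexible, and its rectifications are unique.
\end{enumerate}
\end{lemma}

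\begin{proof}
(1) A modification $\delta$ between strict transformations satisfies $\delta_{fy}=f\delta_y$, so tight generation implies (F2), for every type. Conversely, let $W_0\subseteq\ob W$ consist of the elements $fy$ with $y$ tight. Let $A(j)$ be the codiscrete category on the pushout $\ob W(j)+_{W_0(j)}\ob W(j)$. The unique modification between the two coprojections $W\to A$ is a rectification. If it is an identity, then $W_0=\ob W$.

(2) Pliancy and (F2) are clear. It remains to show, for $w=\wL$, that each $\gamma\colon\phi\to c$ with $c$ strict factors uniquely as $\delta\beta$ through a rectification $\beta\colon\phi\to b$. Uniqueness holds because we must have $\delta_{fy}=f(\gamma_y\beta_y^{-1})$ for tight $y$.

For existence, let $P(j)$ be the category of tuples
\[
\big(x\in W(j),\ a\in A(j),\ \eta\colon\phi x\to a,\ \beta'\colon a\to bx,\ \gamma'\colon a\to cx\big)
\]
such that $\beta'\eta=\beta_x$, $\gamma'\eta=\gamma_x$, and $\gamma'$ factors through $\beta'$. A morphism is a pair of morphisms in $W(j)$ and $A(j)$ commuting with the other data. Letting $f$ send such a tuple to $(fx,fa,f\eta\circ\phi_{f,x},f\beta',f\gamma')$ makes $P$ a 2-functor, with a strict projection $q\colon P\to W$. By \eqref{eq:mod}, $\gamma_{fy}=f(\gamma_y\beta_y^{-1})\circ\beta_{fy}$ for tight $y$. Hence $p(x)=(x,\phi x,1,\beta_x,\gamma_x)$ lies in $P$, and the cells $(1,\phi_{f,x})$ make $(q,p)$ a cover.

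A strict section of $q$ provides a strict $d\colon W\to A$ and modifications $\eta\colon\phi\to d$, $\beta'\colon d\to b$ and $\gamma'\colon d\to c$, with $\beta'\eta=\beta$ and $\gamma'\eta=\gamma$, such that $\gamma'_x=\delta_x\beta'_x$ for some $\delta_x$. For tight $y$, the morphism $\beta'_{fy}$ has the section $f(\eta_y\beta_y^{-1})$. So every $\beta'_x$ is epimorphic, and the $\delta_x$ inherit from $\gamma'$ both naturality and the equation $\delta_{fx}=f\delta_x$. Finally, $\delta\beta=\delta\beta'\eta=\gamma$.

(3) Given a cover $(q,p)$, choose a rectification $\beta\colon p\to b$. Then $q\beta\colon1\to qb$ is an identity by (F2), which gives flexibility. By (2), two rectifications of one weak transformation differ by a modification between strict transformations. This is an identity at tight elements, and hence everywhere.
\end{proof}

\begin{remark}[Classifiers]\label{rem:Q}
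On strict transformations, $\Wk(W,-)$ is built from evaluation 2-functors by small limits. It is therefore represented by a universal $p\colon W\lto QW$, the weak morphism classifier of \cite{BKP,LS}. The identity of $W$ induces a cover $q\colon QW\to W$, which maps strictly to every other cover. Thus $W$ is $\om$-flexible if and only if this $q$ has a strict section. This is flexibility in the sense of \cite{BKPS} when $\om=(\wP,\wP)$, and also when $\om=(\wS,\wP)$ and only the identities of $\fc J$ are tight.

Lack and Shulman \cite[\S5]{LS} define a $w$-rigged weight to be a tightly generated $Q$-coalgebra, and our definition is a reformulation. A coaction $b\colon W\to QW$ agrees with $p$ on tight elements, so the canonical modification $pq\to1$ yields a rectification $p=pqb\to b$ of the universal weak transformation. Conversely, the target $b$ of a rectification of $p$ is a section of $q$. It is coassociative because the two composites $W\to QQW$ are both targets of rectifications of $W\lto QW\lto QQW$.
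\end{remark}

\subsection{Recognising semirigged weights}

Recall that a $\Cat$-weight is \emph{semiflexible} if the map $q\colon QW\to W$ from its pseudo morphism classifier has a strict section up to isomorphism~\cite{BKP,BG}.

\begin{proposition}\label{prop:cases}\leavevmode
\begin{enumerate}
\item Every weight is $(\wS,\wS)$-semirigged.
\item For $\om=(\wL,\wL)$ or $(\wC,\wC)$, a weight is firm if and only if it has no elements, and it is then semirigged.
\item A weight is $(\wP,\wP)$-semirigged if and only if its underlying $\Cat$-weight is semiflexible.
\item If every endomorphism of $W$ is invertible, then $W$ is $\om$-pliant if and only if it is $\om$-flexible. For $w'=\wS\ne w$, such a weight is thus semirigged if and only if it is tightly generated and flexible.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Weak transformations are strict, and rectifications are identities.

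(2) Let $A$ be constant at $\{0\to1\}$, and let $\psi\colon W\to A$ be constant at $0$. The arrow $0\to1$ gives a uniform rectification of $\psi$. If $W$ has an element, the identity of $\psi$ does not factor through it. If $W$ has none, all the conditions hold trivially.

(3) Firmness is automatic. A semiflexible weight is pliant, since $QW$ maps to every cover. Conversely, the cover $QW\to W$ satisfies $pq\cong1$ by \cite[Theorem~4.2]{BKP}. This isomorphism gives a uniform rectification of $pq$, so pliancy implies semiflexibility.

(4) Let $W$ be pliant and let $(q,p)$ be a cover. There is a strict $b\colon W\to P$, since otherwise $pq$ would have a uniform rectification vacuously, contradicting pliancy. Then $b(qb)^{-1}$ is a strict section. The converse is immediate, and the last claim follows from Lemma~\ref{lem:basic}.
\end{proof}

For the usual pseudo morphisms, the condition reduces to one about sets. Let $F(j)$ be the set of pairs $(f,x)$ with $f\colon j'\lto j$ and $x\in\ob W(j')$. The loose morphisms of $\fc J$ act on the first coordinate, and there is an equivariant map $F\to\ob W$ given by $(f,x)\mapsto fx$. Call a congruence $\sim$ on $F$ \emph{closed} if it lies in the kernel of this map and
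\begin{enumerate}
\item[(i)] $(v,x)\sim(1,vx)$ whenever $v$ is tight;
\item[(ii)] if $e\in E$ and $\ob e$ lifts equivariantly through $F/{\sim}\to\ob W$, then $(f,ey)\sim(g,ez)$ whenever $y,z$ are tight and $fy=gz$.
\end{enumerate}
The kernel itself is closed, as is any intersection of closed congruences. Let $\approx$ be the least closed congruence. For a finite weight it can be found by a finite computation.

\begin{proposition}\label{prop:sets}
The weight $W$ is $(\wS,\wP)$-semirigged if and only if it is tightly generated and $F/{\approx}\to\ob W$ has an equivariant section.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:basic}, firmness amounts to tight generation, which we now assume. A family of isomorphisms out of the objects $\phi(x)$ that satisfies \eqref{eq:mod} transports $\phi$ to a strict transformation. Hence $\phi$ has a rectification if and only if $\phi_{f,y}=\phi_{g,z}$ whenever $y,z$ are tight and $fy=gz$.

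Suppose that $W$ is pliant. Let $q\colon P\to W$ be the pointwise fully faithful transformation with object part $F/{\approx}\to\ob W$. By (i), $p(x)=[1,x]$ makes this a cover. By (ii), $pqb$ has a rectification for every strict $b$. Being invertible, these form a uniform rectification. So $q$ has a strict section.

Conversely, suppose that the section exists, and let $(q,p)$ be a cover for which $pq$ has a uniform rectification. Put $(f,x)\sim(g,x')$ when $fx=gx'$ and $p_{f,x}=p_{g,x'}$. This is a congruence satisfying (i). If $\ob e$ has a lift $x\mapsto[f_x,x']$, then the isomorphisms $p_{f_x,x'}$ transport $pe$ to a strict $b$, and $qb=e$. Thus $pe=pqb$ has a rectification, which proves (ii). It follows that $\approx$ is contained in $\sim$, so the identity lifts to $F/{\sim}$. The same construction then gives a strict $b$ with $qb=1$.
\end{proof}

\subsection{Examples of semirigged weights}

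In these examples, $\om=(\wS,w)$ with $w\ne\wS$. Weights for tight limits are $w$-rigged, since all their weak transformations are strict.

\begin{example}[Equalisers]\label{ex:eq}
Let $\fc J$ consist of two parallel morphisms that are not tight, and let $W$ be constant at $\mathbf 1$. The diagram $0,1\colon\mathbf 1\rightrightarrows\mathbf I$ gives a cover with no strict section. By Proposition~\ref{prop:cases}(4), $W$ is not semirigged for any choice of tight elements.
\end{example}

\begin{example}[Comma objects]\label{ex:comma}
Let $W$ be the weight for the comma object $f\downarrow g$, where $f$ is tight and $g$ is not. It is generated by tight elements $y,z$ and a morphism $\alpha\colon fy\to gz$. It is $\wL$-rigged and $\wP$-rigged (cf.~\cite{Lack,LS}): we rectify $\phi$ by sending $\alpha$ to $\phi_{g,z}\circ\phi(\alpha)$. On the other hand, the cospan that picks out $0$ and $1'$ in $\{0\to1\leftarrow1'\}$ gives an $(\wS,\wC)$-cover with no strict section. So $W$ is not $(\wS,\wC)$-semirigged, again by Proposition~\ref{prop:cases}(4).
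\end{example}

\begin{example}[Idempotents]
Let $\fc J$ be generated by an idempotent that is not tight, and let $W$ be constant at $\mathbf 1$, with its element tight. As a retract of a representable, $W$ is flexible, and hence semirigged. It is not rigged. Its rectifications are identities, whereas the object $0$ of $\mathbf I$, with the idempotent constant at $1$, defines a weak transformation that is not strict.
\end{example}

\begin{example}[Pullbacks of split epimorphisms]
Let $\fc J$ be generated by $r_i\colon a_i\lto a_0$ and $s_i\colon a_0\lto a_i$ with $r_is_i=1$, for $i=1,2$, and let only identities be tight. Let $W$ be the discrete weight generated by $y_i\in W(a_i)$ subject to $r_1y_1=r_2y_2=:y_0$. Its elements are $y_0,y_1,y_2,s_1y_0,s_2y_0$, and we declare all five tight. Rectifications are then identities, so $W$ is firm.

The subfunctor $W_i$ generated by $y_i$ is representable, and $W=W_1\cup W_2$. There is a retraction $W\to W_i$ sending the other generator $y_k$ to $s_ky_0$. Given a cover $(q,p)$, let $b_i\colon W\to W_i\to P$ be this retraction followed by the map classifying $p(y_i)$. If $pq$ has a uniform rectification, then $pqb_i$ is strict, so $p$ is strict on $W_i$. Thus $p$ is a strict section, and $W$ is semirigged.

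However, $W$ is not flexible. The pointwise fully faithful $P\to W$ with object part $W_1+W_2\to W$ has a pseudonatural section. A strict section would land in one summand, because $W$ is connected, and neither $W_i$ is the whole of $W$.
\end{example}

\section{Limits in enhanced 2-categories of models}\label{sec:lim}

\subsection{Reflection of limits}

By \eqref{eq:swap}, a diagram $D\colon\fc J\to\Fun_\om(\fc T,\fc C)$ is equally an $\F$-functor $t\mapsto D_t$ from $\fc T$ to $\Fun_\omb(\fc J,\fc C)$. For $u\colon t\lto t'$, we also write $D_u$ for the induced weak transformation $\fc C(Z,D_t-)\lto\fc C(Z,D_{t'}-)$.

A weak transformation $\theta\colon W\lto\Fun_\om(\fc T,\fc C)(X,D-)$ amounts to weak transformations $\theta_t\colon W\lto\fc C(X_t,D_t-)$ and modifications $\theta_u\colon D_u\theta_t\to\theta_{t'}\cdot X_u$. These must be $w$-cells, and $w'$-cells for tight $u$, and must satisfy
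\begin{equation}\label{eq:cone}
\theta_{1_t}=1,\qquad\theta_{vu}=(\theta_v\cdot X_u)\circ D_v\theta_u,\qquad(\theta_{t'}\cdot X_\sigma)\circ\theta_u=\theta_{u'}\circ D_\sigma\theta_t
\end{equation}
for $\sigma\colon u\Rightarrow u'$. Indeed, the modification axiom for $\theta_u$ at $(f,x)$ is the same equation as that for $\theta_{f,x}$ at $u$. Such a $\theta$ is a loose cone when each $\theta_t$ is strict. \emph{It is a cone exactly when each $\theta_t$ is a cone and each $\theta_u$ is a rectification.} Whiskering is given by $(\theta\cdot k)_u=(\theta_{t'}\cdot k_u)\circ(\theta_u\cdot k_t)$.

\begin{lemma}\label{lem:crit}
Let $W$ be $\om$-firm, and let $\pi$ be a cone over $D\colon\fc J\to\Fun_\om(\fc T,\fc C)$ with vertex $L$. Suppose that, for each $t$,
\begin{enumerate}
\item[(a)] $\pi_t$ satisfies \textup{(L2)}, and each functor $\pi_t\cdot(-)$ is fully faithful and injective on objects;
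\item[(b)] $\theta_t$ factors through $\pi_t$ for every loose cone $\theta$ over $D$.
\end{enumerate}
Then $\pi$ is a limit cone.
\end{lemma}

\begin{proof}
For $e\in E$, apply (b) to the loose cone $\pi e$. This gives $e_t^*\colon L_t\lto L_t$ with $\pi_te=\pi_t\cdot e_t^*$, functorially in $e$ by (a). For any $h\colon Z\lto L_t$, the family $(\pi_u\cdot e_t^*h)_{e\in E}$ is a uniform rectification of $D_u(\pi_t\cdot h)$. By (F1), its member $\pi_u\cdot h$ is a reflection.

Let $\theta$ be a loose cone with vertex $X$. There are unique $k_t$ with $\pi_t\cdot k_t=\theta_t$. By the reflection property and (a), there are then unique 2-cells $k_u\colon L_uk_t\Rightarrow k_{t'}X_u$ with
\begin{equation}\label{eq:ku}
(\pi_{t'}\cdot k_u)\circ(\pi_u\cdot k_t)=\theta_u.
\end{equation}
This equation shows that $k_u$ is a $w$-cell, and a $w'$-cell for tight $u$.

More generally, any 2-cell $\alpha$ from $L_uk_t$ to a given morphism is determined by $\widehat\alpha=(\pi_{t'}\cdot\alpha)\circ(\pi_u\cdot k_t)$. For $\alpha=k_vX_u\circ L_vk_u$, interchange and \eqref{eq:cone} give
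\[
\widehat\alpha=(\pi_{t''}\cdot k_vX_u)\circ(\pi_v\cdot k_{t'}X_u)\circ D_v\big((\pi_{t'}\cdot k_u)\circ(\pi_u\cdot k_t)\big)=(\theta_v\cdot X_u)\circ D_v\theta_u=\theta_{vu},
\]
so that $\alpha=k_{vu}$. In the same way, $\alpha\mapsto\widehat\alpha$ turns the other two axioms for $k$ into the other two equations of \eqref{eq:cone}. Thus $k$ is the unique loose morphism with $\pi\cdot k=\theta$.

A morphism $\mu\colon\pi\cdot k\to\pi\cdot k'$ of loose cones has $\mu_t=\pi_t\cdot m_t$ for unique 2-cells $m_t$. The operation $\alpha\mapsto\widehat\alpha$ turns the modification axiom $m_{t'}X_u\circ k_u=k'_u\circ L_um_t$ into the corresponding axiom for $\mu$. This proves (L1).

If $\theta$ is a cone, each $k_t$ is tight by (a). By \eqref{eq:ku}, $\pi_{t'}\cdot k_u$ is then a rectification of a strict transformation, so $k_u$ is a $w'$-cell by (F2). This proves (L2).
\end{proof}

Let $\fc A$ be the $\F$-category generated by a single loose morphism $u\colon0\lto1$.

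\begin{proposition}\label{prop:firm}
If $W$ is $\om$-firm, then every pointwise $W$-limit cone in any $\Fun_\om(\fc T,\fc C)$ is a limit cone. Conversely, if this holds in $\Fun_\om(\fc A,\Cat)$, then $W$ is $\om$-firm.
\end{proposition}

\begin{proof}
The first claim is a case of Lemma~\ref{lem:crit}. For the second, let $(r,\beta)$ be a uniform rectification of $\psi\colon B\lto A$. It defines a pointwise limit cone $\pi$, with $D_u=\psi$, $L_t=\Str(W,D_t)$, $L_u=r$ and $\pi_u=\beta$. Let $X$ be constant at $\mathbf 1$. A loose morphism $X\lto L$ consists of strict transformations $b,c$ and a $w$-cell $\delta\colon r(b)\to c$. A loose cone with vertex $X$ consists of $b,c$ and a $w$-cell $\psi b\to c$. By (L1), the map $\delta\mapsto\delta\beta_b$ is a bijection between these. This is (F1) in the only nontrivial case, $w=\wL$.

Now take $\psi$, $r$ and $\beta$ to be identities. A rectification $\delta\colon b\to c$ of a strict $b$ is a morphism $k\colon X\lto L$ for which $\pi\cdot k$ is a cone. By (L2), $k$ is tight, so $\delta$ is a $w'$-cell.
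\end{proof}

\subsection{Preservation of limits}

A limit in $\Mod_\om(\sk T,\fc C)$ can be tested only against models. The next two lemmas supply them.

\begin{lemma}\label{lem:tight}
Let $X\colon\fc T\to\fc C$ be an $\F$-functor taking the cones of $\sk T$ to cones that satisfy \textup{(L1)}. Suppose given 2-natural transformations $\chi^i\colon X\to M^i$ into models, whose components at each $t$ are tight and jointly detect tightness. Then $X$ is a model.
\end{lemma}

\begin{proof}
Let $\gamma$ be a cone of $\sk T$ with vertex $t$. Suppose that $X_{\gamma(z)}h$ is tight for all tight elements $z$. By naturality, so is $M^i_{\gamma(z)}\chi^i_th$. Since $M^i$ is a model, each $\chi^i_th$ is tight, and hence so is $h$.
\end{proof}

\begin{lemma}[Weak limits of models]\label{lem:weak}
Let $\fc C$ be complete, let the weights of $\sk T$ be $\omb$-firm, and put $\fc K=\Mod_\om(\sk T,\fc C)$. Let $\fc B$ be a small $\F$-category, $H\colon\fc B_\lambda\to\Cat$ a 2-functor, and $G\colon\fc B\to\fc K$ an $\F$-functor. There are a model $X$ and a weak $\chi\colon H\lto\fc K(X,G-)$ such that
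\begin{enumerate}
\item $\chi_t\cdot(-)\colon\fc C(Z,X_t)\to\Wk(H,\fc C(Z,G_t-))$ is invertible for all $t$ and $Z$;
\item each weak $\theta\colon H\lto\fc K(Y,G-)$ equals $\chi\cdot k$ for a unique $k\colon Y\lto X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Make the classifier $QH$ into a weight by declaring $f\,p(x)$ tight for each element $x$ of $H$ and each tight $f$. Let $X_t$ be the limit of $G_t$ with this weight. It carries a weak $\chi_t$ satisfying (1), whose components $\chi_t(x)$ are tight and jointly detect tightness. The equations $\chi_{t'}\cdot X_u=D'_u\chi_t$, where $D'_u=G_u$, and their analogues for 2-cells, define a 2-functor $X$. If $u$ is tight then $G_u$ has tight components, so $X_u$ is tight. Taking each $\chi_u$ to be the identity defines $\chi$. Given $\theta$, apply (1) to $\theta_t$ and $\theta_u$ to obtain $k_t$ and $k_u$. The axioms for $k$ are \eqref{eq:cone}, which proves (2).

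It remains to see that $X$ is a model. For each $Z$, the $\F$-functor
\[
\fc T\to\Fun_\omb(\fc B,\Cat),\qquad t\mapsto\fc C(Z,G_t-)
\]
takes the cones of $\sk T$ to pointwise limit cones, because $G$ takes values in models. These are limit cones by Proposition~\ref{prop:firm} for $\omb$, so they are preserved by the representable $\Wk(H,-)$. By (1), the images of the cones under $X$ satisfy (L1). Now apply Lemma~\ref{lem:tight} to the transformations $\chi(x)$.
\end{proof}

\begin{proposition}\label{prop:pres}
Let $W$ be $\om$-semirigged, let the weights of $\sk T$ be $\omb$-firm, and let $\fc C$ be complete. If $w'=\wP$, assume that $\fc C=\Cat$. Then every $W$-limit cone in $\fc K=\Mod_\om(\sk T,\fc C)$ is a pointwise limit cone.
\end{proposition}

\begin{proof}
If $w'=\wL$, then $W$ has no elements and its limits are terminal objects. The $\F$-functor constant at a terminal object is a terminal model, so the claim holds. We may therefore assume that $w'\le\wP$.

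Let $\pi$ be a limit cone over $D\colon\fc J\to\fc K$ with vertex $L$. For each $t$, choose a limit cone $\pi'_t$ over $D_t$ with vertex $L'_t$. Let $\kappa_t\colon L_t\to L'_t$ be the tight morphism with $\pi'_t\cdot\kappa_t=\pi_t$. We fix $t$ during the first three steps.

\emph{Step 1: a category of fillers.} Each $e\in E$ induces, functorially, morphisms $e^*\colon L\lto L$ and $e^\dagger\colon L'_t\lto L'_t$ with $\pi\cdot e^*=\pi e$ and $\pi'_t\cdot e^\dagger=\pi'_te$. Let $I$ be the small category whose objects are the pairs $i=(e_i,\sigma_i)$ in $E\times\fc C(L'_t,L_t)$ with
\begin{equation}\label{eq:fill}
\kappa_t\sigma_i=e_i^\dagger,\qquad\sigma_i\kappa_t=(e_i^*)_t,
\end{equation}
and whose morphisms are the pairs of morphisms satisfying the same equations. An object of $I$ lying over $1_W$ is an inverse to $\kappa_t$.

\emph{Step 2: a test model.} Regard $\pi$ as an $\F$-functor $G\colon\fc J^W\to\fc K$. Extend $W$ to a 2-functor $H$ on $\fc J^W$ by putting $H(*)=I$ and letting $x\colon*\lto j$ act as $i\mapsto e_i(x)$. Let $X$ and $\chi$ be given by Lemma~\ref{lem:weak}. Then $\chi$ consists of
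\begin{itemize}
\item a weak transformation $\phi\colon W\lto\fc K(X,D-)$, its restriction to $\fc J$;
\item a functor $i\mapsto\xi_i$ from $I$ to $\fc K(X,L)$, its component at $*$;
\item modifications $\rho_i\colon\phi e_i\to\pi\cdot\xi_i$, natural in $i$, its cells at the morphisms $*\lto j$.
\end{itemize}
Each $\rho_i$ is a rectification, because tight elements of $W$ are tight morphisms of $\fc J^W$. The universal properties of $\chi$ and $\chi_t$ give $m\colon L\lto X$ and $n\colon L'_t\lto X_t$ with
\begin{equation}\label{eq:mn}
(\phi,\xi_i,\rho_i)\cdot m=(\pi,e_i^*,1),\qquad(\phi,\xi_i,\rho_i)_t\cdot n=(\pi'_t,\sigma_i,1).
\end{equation}
The last triple is well defined by the first equation of \eqref{eq:fill}. The second equation of \eqref{eq:fill} shows that $\chi_t\cdot n\kappa_t=\chi_t\cdot m_t$, and hence that $n\kappa_t=m_t$.

\emph{Step 3: a cover.} Form the pullback $P$ of the strict transformations
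\[
W\xrightarrow{\ (\pi,\,\pi'_t)\ }\fc K(L,D-)\times\fc C(L'_t,D_t-)\xleftarrow{\ h\,\mapsto\,(hm,\,h_tn)\ }\fc K(X,D-),
\]
with projection $q\colon P\to W$. By \eqref{eq:mn}, the pair $p=(1,\phi)$ is a weak section of $q$. For the same reason, $r(i)=(e_i,\pi\cdot\xi_i)$ is a strict transformation $W\to P$, and $(1,\rho_i)\colon pe_i\to r(i)$ is a rectification, natural in $i$.

A strict $b\colon W\to P$ is a pair $(e,\theta)$, where $e\in E$ and $\theta$ is a loose cone with vertex $X$ such that $\theta\cdot m=\pi e$ and $\theta_t\cdot n=\pi'_te$. Since $X$ is a model, $\theta=\pi\cdot g$ for a unique $g\colon X\lto L$. The two equations become $gm=e^*$ and $\kappa_tg_tn=e^\dagger$. As $g_tn\kappa_t=g_tm_t=(e^*)_t$, the pair $i(b)=(e,g_tn)$ lies in $I$. The same calculation applies to modifications, so we have a functor $i(-)\colon\Str(W,P)\to I$ with $e_{i(b)}=qb$. The rectifications $pqb\to r(i(b))$ therefore form a uniform rectification of $pq$.

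Pliancy now gives a strict $b$ and a $w'$-cell $qb\to1$. By \eqref{eq:fill} for $i(b)$, the morphism $\kappa_t$ is invertible in $\fc C_\lambda$ if $w'=\wS$, and is an equivalence if $w'=\wP$.

\emph{Step 4: the case $w'=\wS$.} We must show that each $\kappa_t^{-1}$ is tight. Transport $L$ along the $\kappa_t$ to a 2-functor $L'$. For tight $y$, the transformation $\pi(y)\kappa^{-1}$ is 2-natural, with components $\pi'_t(y)$. These components are tight and jointly detect tightness. Hence $L'$ is an $\F$-functor, and it is a model by Lemma~\ref{lem:tight}. Since $\pi\cdot\kappa^{-1}$ is a cone in $\fc K$, the morphism $\kappa^{-1}$ is tight by (L2).

\emph{Step 5: the case $w'=\wP$ and $\fc C=\Cat$.} We must show that the equivalence $\kappa_t$ is bijective on objects. As $w'=\wP$, loose morphisms and loose cones may be transported along arbitrary isomorphisms of their components at objects of $\fc T$. In $\Cat$, such isomorphisms may be chosen one object at a time.

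If $\kappa_tx=\kappa_tx'$, there is an isomorphism $x\cong x'$ lying over the identity. Transport $1_L$ along this isomorphism at $x$, and along identities elsewhere. We obtain $k\colon L\lto L$ with $k_tx=x'$ and $\pi\cdot k=\pi$. Thus $k=1$ and $x=x'$.

Given $a\in L'_t$, choose an isomorphism $\kappa_tx\cong a$. Transporting $\pi$ in the same way gives a loose cone $\theta$ with vertex $L$ such that $\theta_t$ sends $x$ to $a$. Writing $\theta=\pi\cdot k$, we find that $a=\kappa_t(k_tx)$.
\end{proof}

For the converse, a single shape suffices. When $w'\le\wP$, let $\fc R$ be the $\F$-category generated by a loose $u\colon0\lto1$, a tight $v\colon1\to0$, and a $w'$-cell $\varepsilon\colon vu\Rightarrow1$. If $w'=\wS$, the last item is the equation $vu=1$.

\begin{proposition}\label{prop:pliant}
Let $w'\le\wP$ and let $W$ be $\om$-firm. If every $W$-limit cone in $\Fun_\om(\fc R,\Cat)$ is a pointwise limit cone, then $W$ is $\om$-pliant.
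\end{proposition}

\begin{proof}
Let $(q,p)$ be a cover, and let $(r,\beta)$ be a uniform rectification of $pq$. Define a diagram $D$ by $D_0=W$, $D_1=P$, $D_u=p$, $D_v=q$ and $D_\varepsilon=1$. We construct its limit. By Example~\ref{ex:collage} and \eqref{eq:swap}, a cone over $D$ may be specified on the generators of $\fc R$.

Put $L_1=\Str(W,P)$. Let $L_0\subseteq E$ be the full subcategory of those $e$ for which there is a $w'$-cell $\zeta\colon qb\to e$ with $b$ strict. Let $\pi_0$ and $\pi_1$ be the tautological cones, and put $L_v(b)=qb$ and $\pi_v=1$. For $e\in L_0$, choose $b$ and $\zeta$ as above, and define
\[
L_u(e)=r(b),\qquad\pi_u(e)=\beta_b\circ p\zeta^{-1}\colon pe\to L_u(e).
\]
This is a rectification, and it is a reflection by (F1). Hence $L_u$ extends uniquely to a functor making $\pi_u$ natural. The rectification $q\pi_u(e)\colon e\to L_vL_u(e)$ is a $w'$-cell by (F2). Taking $L_\varepsilon=(q\pi_u)^{-1}$ makes \eqref{eq:cone} hold for $\varepsilon$, so $\pi$ is a cone.

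Condition (a) of Lemma~\ref{lem:crit} is clear, as is (b) at the object $1$. If $\theta$ is a loose cone with vertex $X$ and $x\in X_0$, then $\theta_v$ and $X_\varepsilon$ provide $w'$-cells
\[
q\,\theta_1(X_ux)\to\theta_0(X_vX_ux)\to\theta_0(x),
\]
where we view $\theta_t$ as a functor $X_t\to\Str(W,D_t)$. Thus $\theta_0(x)\in L_0$, which is (b) at $0$. So $\pi$ is a limit cone, and by hypothesis it is pointwise. In particular $1_W\in L_0$, as required.
\end{proof}

\section{The symmetry of internalisation}\label{sec:sym}

\subsection{The main symmetry results}

An object of either side of \eqref{eq:swap} is a \emph{bimodel} of $(\sk S,\sk T)$ if it is a model in $\fc C$ in each variable separately.

\begin{theorem}\label{thm:main}
Let $\om=(w',w)$ be any type, and let $\Psi$ and $\Phi$ be classes of weights. The following are equivalent.
\begin{enumerate}
\item Every weight in $\Psi$ is $\om$-semirigged, and every weight in $\Phi$ is $\omb$-semirigged.
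\item For every $\Psi$-sketch $\sk S$ and $\Phi$-sketch $\sk T$, the pair $(\sk S,\sk T)$ is $\om$-symmetric in $\Cat$.
\end{enumerate}
If $w'\ne\wP$, they are also equivalent to the following.
\begin{enumerate}
\item[(3)] Every such pair is $\om$-symmetric in every complete $\F$-category.
\end{enumerate}
In these situations, the objects on either side of \eqref{eq:sym} are the bimodels.
\end{theorem}

\begin{proof}
Assume (1), and let $\fc C$ be as in (2) or (3). By Propositions~\ref{prop:firm} and~\ref{prop:pres}, a $\Psi$-weighted cone in $\Mod_\om(\sk T,\fc C)$ is a limit cone if and only if it is a pointwise limit cone. So the left-hand side of \eqref{eq:sym} is the full sub-$\F$-category of bimodels. The same holds for the right-hand side, by exchanging the roles of the two sketches. Since \eqref{eq:swap} matches bimodels with bimodels, it restricts as required.

Clearly (3) implies (2). Assume (2), and let $W\in\Psi$. Take $\sk S=\sk J^W$, and let $\sk T$ be any small $\F$-category with no cones. The objects on the left of \eqref{eq:sym} are the $W$-limit cones in $\Fun_\om(\fc T,\Cat)$. Those on the right correspond under \eqref{eq:swap} to the pointwise $W$-limit cones. Hence the two notions coincide, and $W$ is $\om$-firm by Proposition~\ref{prop:firm}. It is $\om$-pliant by Proposition~\ref{prop:pliant} if $w'\le\wP$, and by Proposition~\ref{prop:cases}(2) otherwise. The argument for $\Phi$ is symmetric.
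\end{proof}

The condition $w'\ne\wP$ cannot be dropped from the second part.

\begin{example}\label{ex:F}
Let $\om=(\wP,\wP)$. Let $\fc F$ be the complete $\F$-category of categories equipped with a set of tight objects, in which a functor is tight if it preserves tight objects. Let $\fc J$ be generated by a loose morphism $f\colon a\lto b$, and let $W=\fc J_\lambda(a,-)$, with $f$ as its only tight element. Representables are semiflexible, so $W$ is $\om$-semirigged.

Let $\fc T$ be generated by a tight morphism $0\to1$, and define $D\colon\fc J\to\Fun_\om(\fc T,\fc F)$ as follows. The object $D(a)$ is constant at $\mathbf 1$, with no tight object. The object $D(b)$ is the inclusion $\{0\}\to\mathbf I$, with $0$ the only tight object at both stages. The components of $D(f)$ pick out $0$ and $1$ respectively.

The cone $(1,D(f))$ with vertex $D(a)$ satisfies (L1). If $k\colon X\lto D(a)$ makes $D(f)k$ tight, then $X_1$ has no tight objects. Hence neither has $X_0$, and $k$ is tight. So this is a limit cone. Its evaluation at $0$ fails (L2), and therefore $(\sk J^W,\fc T)$ is not $\om$-symmetric in $\fc F$.
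\end{example}

For rigged weights, the only limits needed in $\fc C$ are those named by the sketches, and they also exist among models. This characterises such weights.

\begin{theorem}\label{thm:rigged}
Let $\om=(\wS,w)$ with $w\ne\wS$, and let $\Psi$ and $\Phi$ be classes of weights. The following are equivalent.
\begin{enumerate}
\item Every weight in $\Psi$ is $w$-rigged, and every weight in $\Phi$ is $\wb$-rigged.
\item For every $\Psi$-sketch $\sk S$, every $\Phi$-sketch $\sk T$, and every $\fc C$ with $\Psi$- and $\Phi$-limits, the pair $(\sk S,\sk T)$ is $\om$-symmetric in $\fc C$, the $\F$-category $\Mod_\om(\sk T,\fc C)$ has $\Psi$-limits, and $\Mod_\omb(\sk S,\fc C)$ has $\Phi$-limits.
\end{enumerate}
\end{theorem}

\begin{proof}
Given (1), Proposition~\ref{prop:exist} shows that the stated limits exist and are exactly the pointwise ones. Symmetry follows as in Theorem~\ref{thm:main}.

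Given (2), each $W\in\Psi$ is semirigged by Theorem~\ref{thm:main}, and so is tightly generated. A weak $\phi\colon W\lto A$ defines a diagram in $\Fun_\om(\fc A,\Cat)$ with $D_u=\phi$. This has a limit cone $\pi$, which is pointwise. The component of $\pi_u$ at the object $1_W$ of $L_0\cong E$ is a rectification of $\phi$. The argument for $\Phi$ is symmetric.
\end{proof}

In \cite[Definition~7.2]{ABK}, a class $\Psi$ is called \emph{$\om$-created} if, for every $\Psi$-sketch $\sk T$ and every $\fc C$ with $\Psi$-limits, $\Mod_\om(\sk T,\fc C)$ has $\Psi$-limits and its $\Psi$-limit cones are exactly the pointwise ones.

\begin{corollary}\label{cor:created}
Let $w\ne\wS$. A class $\Psi$ is both $(\wS,w)$-created and $(\wS,\wb)$-created if and only if each of its weights is both $w$-rigged and $\wb$-rigged. In particular, the $(\wS,\wP)$-created classes are the classes of $\wP$-rigged weights.
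\end{corollary}

\begin{proof}
Creation for both types gives Theorem~\ref{thm:rigged}(2) with $\Phi=\Psi$. The converse is Proposition~\ref{prop:exist}.
\end{proof}

\subsection{Applications}

\begin{example}[Flexible-limit 2-sketches]
In \cite[\S8.3]{ABK}, each cloven flexible-limit 2-sketch is presented as an $\F$-sketch. Each of its weights is a flexible $\Cat$-weight on a domain in which only identities are tight. The tight elements are one weakly initial object from each component of the category of elements. Such a weight is tightly generated and $(\wS,\wP)$-flexible, and hence semirigged by Lemma~\ref{lem:basic}. Therefore \emph{any two cloven flexible-limit 2-sketches are $(\wS,\wP)$-symmetric in every complete $\F$-category}. This applies, for instance, to the sketch for regular categories discussed there. Either sketch may also contain cones for tight limits, such as the pullbacks in the sketch for pseudocategories.
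\end{example}

\begin{example}[Lax against colax]
Let the cones of $\sk S$ be for tight limits and for comma objects $f\downarrow g$ with $f$ tight. Let those of $\sk T$ be for tight limits and for comma objects with $g$ tight. By Example~\ref{ex:comma} and its dual, $(\sk S,\sk T)$ is $(\wS,\wL)$-symmetric in every $\F$-category with these limits. By Corollary~\ref{cor:created}, neither comma weight belongs to a class that is both $(\wS,\wL)$-created and $(\wS,\wC)$-created.
\end{example}

\begin{example}[Ordinary limit 2-sketches]
Regard a limit 2-sketch as an $\F$-sketch in which everything is tight, and take $\om=(\wP,\wP)$. The morphisms of models are then all the pseudonatural transformations. By Proposition~\ref{prop:cases}(3), \emph{the symmetry holds in $\Cat$ for all limit 2-sketches with weights in a given class if and only if those weights are semiflexible}.
\end{example}

\section{Future directions}\label{sec:fut}

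Three questions are not settled by our results.
\begin{itemize}
\item For $w'=\wP$, Theorem~\ref{thm:main} treats models in $\Cat$ only. Example~\ref{ex:F} shows that symmetry in all complete $\F$-categories can require more, and we do not know the exact condition.
\item For semirigged weights that are not rigged, Proposition~\ref{prop:pres} uses weak limits in $\fc C$ that the sketches do not name. We have not determined when these can be dispensed with.
\item Corollary~\ref{cor:created} identifies the classes created for both variances, which is the hypothesis relevant to symmetry. It does not identify the classes created for lax morphisms alone.
\end{itemize}

\appendix

\section{Creation of rigged limits}\label{app}

Let $\om=(\wS,w)$ with $w\ne\wS$, and let $W$ be $w$-rigged. By Lemma~\ref{lem:basic}, rectification defines a functor $\rho\colon\Wk(W,A)\to\Str(W,A)$ that retracts the inclusion $\iota$ and leaves components at tight elements unchanged. By \eqref{eq:mod}, a modification into a strict transformation is determined by those components.

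For a weak $\psi\colon A\lto B$, the composite $\psi\phi\to\psi\rho(\phi)\to\rho(\psi\rho(\phi))$ is a rectification. Uniqueness therefore gives
\begin{equation}\label{eq:rho}
\rho(\psi\rho(\phi))=\rho(\psi\phi).
\end{equation}
The same equation holds for modifications, as one checks at tight elements. So $R^W(A)=\Str(W,A)$ and $R^W(\psi)=\rho(\psi\circ-)$ define a 2-functor $R^W\colon\Fun_\omb(\fc J,\Cat)\to\Cat$. This extension of the limit 2-functor to weak transformations is due to Lack and Shulman~\cite[Proposition~5.8]{LS}.

\begin{proposition}\label{prop:exist}
Let $W$ be $w$-rigged, let the weights of $\sk T$ be $\wb$-rigged, and let $\fc C$ have $W$-limits. Then $\Mod_\om(\sk T,\fc C)$ has $W$-limits, and its $W$-limit cones are exactly the pointwise ones.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:firm} and the uniqueness of limits, it suffices to construct a pointwise limit cone over each $D\colon\fc J\to\Mod_\om(\sk T,\fc C)$ whose vertex is a model.

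Choose limit cones $\pi_t$ over $D_t$ with vertices $L_t$. Define $L_u$ by $\pi_{t'}\cdot L_u=\rho(D_u\pi_t)$, and similarly for 2-cells. Whiskering preserves rectifications, so these formulas correspond to the action of $R^W$ under the isomorphisms $\fc C(Z,L_t)\cong R^W(\fc C(Z,D_t-))$. Thus $L$ is a 2-functor. Let $\pi_u$ be the rectification of $D_u\pi_t$. If $u$ is tight, then $D_u\pi_t$ is already a cone, so $\pi_u=1$ and $L_u$ is tight. The equations \eqref{eq:cone} hold at tight elements, and hence everywhere. So $\pi$ is a pointwise limit cone.

To see that $L$ is a model, fix $Z$ and put
\[
M_t=R^W(\fc C(Z,D_t-)),\qquad N_t=\Wk(W,\fc C(Z,D_t-)).
\]
By Lemma~\ref{lem:weak} in $\Cat$, the 2-functor $N$ is a model. By \eqref{eq:rho}, $\rho\colon N\to M$ is 2-natural. The inclusions form a loose morphism $\iota\colon M\lto N$ of $\Fun_\om(\fc T,\Cat)$, whose cells are the rectifications, and $\rho\iota=1$.

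Let $\gamma\colon V\to\fc T(t,G-)$ be a cone of $\sk T$. Each $Y\colon\fc T\to\Cat$ has a comparison functor
\[
\kappa_Y\colon Y_t\to R^V(YG),\qquad a\mapsto\big(z\mapsto Y_{\gamma(z)}a\big),
\]
where $R^V$ is formed for the type $\omb$. Given $h\colon Y\lto Y'$ in $\Fun_\om(\fc T,\Cat)$, the cells $h_{\gamma(z)}(a)$ are identities for tight $z$. They therefore exhibit $\kappa_{Y'}(h_ta)$ as the rectification of $hG\circ\kappa_Y(a)$. So $R^V(hG)\kappa_Y=\kappa_{Y'}h_t$ on objects, and also on morphisms, as one checks at tight elements.

Applying this to $\iota$ and $\rho$ shows that $\kappa_M$ is a retract of the isomorphism $\kappa_N$, and hence is invertible. Thus the image of $\gamma$ under $L$ satisfies (L1). Lemma~\ref{lem:tight}, applied to the $\pi(y)$ with $y$ tight, shows that $L$ is a model.
\end{proof}

\end{document}
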